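\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,hyperref}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Solving Tall Matroid Intersection Problems\\ with Nearly Linearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a Las Vegas algorithm that finds a maximum common independent set of two matroids on $n$ elements with $\Ot(n+r^2)$ rank queries in expectation, where $r$ is the size of the answer. The best previous bound we know of is $\Ot(n\sqrt r)$. Ours is smaller when $n\gg r^{3/2}$, and it is optimal up to logarithmic factors when $n\ge r^2$. For matroids represented by $d\times n$ matrices over any field, the algorithm runs in $\Ot(nd+d^4)$ operations, which is nearly linear for dense matrices with $n\ge d^3$. We adapt the change detection method that van den Brand, Lee, Sidford and Song developed for tall linear programs. Rank queries take the place of their heavy hitter sketches, and a submodular mixing argument takes the place of the stability of their central path.

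\tableofcontents

\section{Introduction}

Let $M_1,M_2$ be matroids on a ground set $E$ of $n$ elements, with rank functions $f_1,f_2$. The \emph{matroid intersection problem} asks for a largest set that is independent in both. By a theorem of Edmonds \cite{Edm70}, its size is
\[
r=\max_{I\text{ independent in }M_1\text{ and }M_2}|I|=\min_{U\cup V=E}f_1(U)+f_2(V).
\]
Special cases include bipartite matching, finding arborescences, and packing spanning trees. General matroids are given by oracles, and a standard measure of an algorithm is the number of \emph{rank queries}, that is, evaluations of $f_1$ or $f_2$.

The best bound known to us is $O(n\sqrt r\log n)$, due to Chakrabarty, Lee, Sidford, Singla and Wong \cite{CLSSW19}. Their algorithm has about $\sqrt r$ phases, and each phase examines every element. For randomized algorithms we know of no superlinear lower bound. Whether nearly linearly many queries suffice is the basic question about this model. To our knowledge it has been open for $r=n^{\delta}$, for every fixed $\delta>0$.

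Linear programming with $n$ constraints and $d$ variables used to have a similar gap: the fastest methods made about $\sqrt d$ passes over the input. Van den Brand, Lee, Sidford and Song \cite{BLSS20} closed it for tall dense programs. They keep the number of iterations but avoid reading most constraints in most of them. A sketch points to the constraints whose state has changed, and only these are examined exactly. Stability of the iterates then bounds the total number of examinations by $\Ot(n)$.

We carry this plan over to matroids and answer the question affirmatively for all $r\le\sqrt n$. A rank query can serve as the sketch, because it tells us whether an entire group of elements lies in a given flat. The difficulty is stability. There is no central path, and consecutive dual solutions may disagree on most of the ground set. Our main technical contribution is a replacement for it. We show that, along any sequence of nearly tight dual solutions, most elements of an optimal solution follow one of only $O(r)$ patterns, and that these patterns can be identified online.

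\subsection{Our Results}

\begin{thm}[Main Result]\label{thm:main}
There is a randomized algorithm that, given rank oracles for two matroids on $n$ elements, always outputs a maximum common independent set. If this set has size $r$, the expected number of rank queries is
\[
O(n\log^7 n+r^2\log^3 n).
\]
The algorithm does not need to know $r$.
\end{thm}

\begin{rem}
For $1\le r\le n/2$, every randomized algorithm needs $\Omega(n)$ queries (Lemma~\ref{lem:lower}). So Theorem~\ref{thm:main} determines the query complexity up to logarithmic factors when $n\ge r^2$. It gives no improvement when $n\le r^{3/2}$. We have not optimized the powers of the logarithm.
\end{rem}

Theorem~\ref{thm:main} counts queries, and some of these are on large sets. For linear matroids they can be answered from sketches, which gives a bound on running time.

\begin{thm}[Linear Matroids]\label{thm:linear}
Given matrices $\mathbf A_1,\mathbf A_2\in\F^{d\times n}$ over any field $\F$, with $d\le n$, a maximum common independent set of their column matroids can be found with high probability in $\Ot(nd+d^4)$ arithmetic operations.
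\end{thm}

This uses no fast matrix multiplication. We know of no earlier bound that is nearly linear in $nd$ when $n$ is a fixed power of $d$.

\subsection{Previous Work}

\noindent\textbf{Matroid Intersection}: The augmenting path method goes back to Edmonds, Aigner and Dowling, and Lawler; see \cite[Chapter 41]{Sch03}. Cunningham \cite{Cun86} organized it into phases. Searching the exchange graph by binary search was introduced in \cite{CLSSW19,Ngu19}, and we use it throughout. The $\Ot(n\sqrt r)$ bound was later matched with dynamic oracles \cite{BMNT23} and by an auction algorithm \cite{BT25}. With the weaker independence oracle, $\Ot(nr^{3/4})$ queries suffice \cite{Bli21}. For linear matroids, Harvey \cite{Har09} obtained $O(nd^{\omega-1})$ operations, where $\omega$ is the matrix multiplication exponent. Bounds of the form $\Ot(n+\mathrm{poly}(r))$ were known for special cases, notably the union of a constant number of matroids \cite{BMNT23}. For bipartite matching, the methods of \cite{BLSS20} led to nearly linear time on moderately dense graphs \cite{BLN20}.

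\medskip\noindent\textbf{Iterative Reweighting}: Our outer loop is Clarkson's method \cite{Cla95} of doubling the weights of violated constraints. Assadi \cite{Ass24} used it for approximate matching and Quanrud \cite{Qua24} for approximate matroid intersection. These algorithms examine every element in every round. An exact solution needs about $r$ rounds, so this costs about $nr$ queries. Our data structures remove that cost.

\medskip\noindent\textbf{Change Detection}: From \cite{BLSS20} we take the idea of locating the few changed constraints by aggregate tests and examining only those. We also follow that paper in working on geometrically growing time scales, and in making the execution independent of the randomness of the sketches. We handle insertions by the logarithmic method of Bentley and Saxe \cite{BS80}. Our bound on the number of groups is the sampling argument of Karger, Klein and Tarjan \cite{KKT95}.

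\medskip\noindent\textbf{Submodular Complexity Measures}: Razborov \cite{Raz92} proved that a submodular complexity measure is $O(m)$ on all Boolean functions of $m$ variables. His proof splices two independent random functions along one variable at a time. Our stability proof adapts this step. His argument needs both a set and its complement to be cheap, whereas we control only the set. We compensate by working with integer-valued functions and adding a shift at each splice.

\section{Overview of Approach}

Consider a flat $U$ of $M_1$ and a flat $V$ of $M_2$. An element \emph{violates} the pair $(U,V)$ if it lies in neither. A partial search for an augmenting path from a common independent set $I$ yields a pair with $f_1(U)+f_2(V)=|I|$, and any violator lets the search continue. We prove Theorem~\ref{thm:main} by generating a sequence of such pairs and finding enough of their violators cheaply.

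\subsection{Reweighting}

Give every element a weight. Continue the search using violators found by weighted sampling, until the violators have at most a $1/T$ fraction of the weight. Then double the weights of the violators, and call this a round. Over $T$ rounds the total weight grows by a constant factor, so each element is doubled $O(\log n)$ times. On the other hand, at least $r-|I|$ elements of an optimal solution $B$ violate each pair. Hence $r-|I|=O(r\log n/T)$ after $T$ rounds. We do this for $T=1,2,4,\dots$ up to about $r$. All steps together cost $\Ot(r^2)$ queries, except for finding the elements to double.

This argument has room to spare. The number of violators in $B$ is exactly $r-|I|+\gamma$, where $\gamma\ge0$ measures how far $B$ and $(U,V)$ are from complementary slackness. We may therefore miss violators in $B$, as long as we miss no more than $\sum_t\gamma_t$ of them over all rounds.

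\subsection{Group Tests and Stability}

We keep the elements in groups. If a group lies inside $U$ or inside $V$, a constant number of queries shows that it contains no violator. Otherwise we remove its violators and split the rest into a part inside $U$ and a part inside $V$. The cost is proportional to the number of violators plus the size of the smaller part, so all splits together cost $\Ot(n)$. However, the number of groups can double in every round.

To prevent this, we \emph{release} each group that is likely to be spanned by a suitable random selection of other groups. Only $O(r)$ groups remain. The central fact (Lemma~\ref{lem:stable}) is that at most $4\sum_t\gamma_t$ elements of $B$ are ever released. The algorithm knows neither $B$ nor $\gamma_t$.

A release is therefore evidence that an element can be neglected. After polylogarithmically many releases we halve the probability with which we check it in a round. Each element is released only polylogarithmically often before we have almost stopped checking it, and this bounds the cost. The violations we miss in $B$ are paid for by $\sum_t\gamma_t$, which is exactly the room available above.

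\section{Preliminaries}

\noindent\textbf{Matroids}: We write $\cl_i$ for closure in $M_i$. We assume $n\ge2$ and that we know an integer $\rho$ with $\max\{1,f_1(E)\}\le\rho\le n$. In particular $r\le\rho$. In the proof of Theorem~\ref{thm:main} we arrange that $\rho\le2r$.

\medskip\noindent\textbf{Span Tests}: We have $G\subseteq\cl_i(X)$ if and only if $f_i(X\cup G)=f_i(X)$, so this \emph{span test} takes two queries. Flats are always given by spanning sets. We use two kinds of binary search.
\begin{itemize}
\item \emph{Listing.} Given a set $G$ and a flat $U$, we can output the elements of $G\setminus U$ one at a time. This takes $O(\log n)$ span tests before each output and before announcing the end of the list.
\item \emph{Circuit search.} Let $I$ be independent in $M_i$, let $X\subseteq I$, and let $e\in\cl_i(I)\setminus(I\cup\cl_i(X))$. With $O(\log n)$ span tests we can find an element of $I\setminus X$ on the $M_i$-circuit of $I+e$. Order $I\setminus X$, and take the last element of the shortest prefix that spans $e$ together with $X$.
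\end{itemize}

\noindent\textbf{Pairs}: A \emph{pair} $(U,V)$ consists of a flat $U$ of $M_1$ and a flat $V$ of $M_2$. Its \emph{violators} are the elements of $E\setminus(U\cup V)$. For a common independent set $B$, define
\begin{align*}
v_B(U,V)&=|B\setminus(U\cup V)|,\\
\gamma_B(U,V)&=\big(f_1(U)-|B\cap U|\big)+\big(f_2(V)-|B\cap V|\big)+|B\cap U\cap V|.
\end{align*}
All three terms of $\gamma_B$ are nonnegative. By inclusion and exclusion,
\begin{equation}\label{eq:gap}
|B|-f_1(U)-f_2(V)=v_B(U,V)-\gamma_B(U,V).
\end{equation}

\noindent\textbf{Exchange Graph}: Let $I\subseteq N\subseteq E$, with $I$ a common independent set. An element $e\in N\setminus I$ is a \emph{source} if $e\notin\cl_1(I)$ and a \emph{sink} if $e\notin\cl_2(I)$. If $e$ is not a source, there is an arc $j\to e$ for each $j\in I$ on the $M_1$-circuit of $I+e$. If $e$ is not a sink, there is an arc $e\to j$ for each $j\in I$ on the $M_2$-circuit of $I+e$. We use the classical augmenting path theorem \cite[Section 41.2]{Sch03}. If there is no path from a source to a sink, then $I$ is a largest common independent subset of $N$. Otherwise, for any shortest such path $P$, the set $I\triangle P$ is a common independent set of size $|I|+1$.

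The next lemma follows from the technique of \cite{CLSSW19}. We include a proof in Appendix~\ref{app:misc}.

\begin{lem}\label{lem:augment}
There is a procedure $\textsc{Augment}(I,N)$ that uses $O(|N|\log n)$ queries and either returns a common independent subset of $N$ of size $|I|+1$ or correctly reports that none exists.
\end{lem}

\noindent\textbf{Misc}: We write $\log$ for the base $2$ logarithm and $\one_S$ for the indicator function of $S$. The notation $\Ot(\cdot)$ hides powers of $\log n$. ``With high probability'' means with probability at least $1-n^{-c}$ for any desired constant $c$.

\section{Matroid Intersection Algorithm}

We first state the guarantees of our two data structures and then derive Theorem~\ref{thm:main}. The data structures are constructed in Sections~\ref{sec:detect} and~\ref{sec:cohort}. In both, the input to a call may depend on everything that happened before that call.

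\subsection{Cohort Maintenance}

The first data structure finds all violators in a shrinking set, which we call a \emph{cohort}. It is allowed to give up on some elements.

\begin{thm}[Cohort Maintenance]\label{thm:cohort}
There is a randomized data structure that stores a set of members, partitioned into groups, with the following procedures.
\begin{itemize}
\item $\textsc{Create}(C)$: Makes $C$ the set of members, without any queries.
\item $\textsc{Process}(U,V)$: Returns the set $D$ of all members that violate $(U,V)$, and a set $R$ of other members, said to be \emph{released}. Both sets are deleted.
\end{itemize}
Some calls to \textsc{Process} are designated \emph{faulty}. Suppose the $k$-th call has input $(U_k,V_k)$, releases $R_k$, and leaves $s_k$ groups. Then:
\begin{enumerate}
\item[(i)] Conditioned on its input and the past, the $k$-th call has $\E[s_k]\le8\rho$ and is faulty with probability at most $n^{-9}$.
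\item[(ii)] The total number of queries is $O(|C|\log^2n+\sum_k(1+s_k)\log n)$.
\item[(iii)] If no call is faulty, then every common independent set $B$ satisfies
\[
\sum_k|B\cap R_k|\le4\sum_k\gamma_B(U_k,V_k).
\]
\end{enumerate}
\end{thm}

\subsection{Violator Detection}

The second data structure is built from the first. It may miss violators, but it reports enough of them for the reweighting argument.

\begin{thm}[Violator Detection]\label{thm:detect}
There is a randomized data structure with the following procedures.
\begin{itemize}
\item $\textsc{Initialize}(T)$: Prepares for $T\le n$ calls to \textsc{Query}.
\item $\textsc{Query}(U_t,V_t)$: Returns a set $D_t$ of violators of $(U_t,V_t)$.
\end{itemize}
For every common independent set $B$ fixed in advance,
\begin{equation}\label{eq:detect}
\E\sum_{t=1}^T\big(|B|-f_1(U_t)-f_2(V_t)\big)\le1+\E\sum_{t=1}^T|B\cap D_t|.
\end{equation}
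The expected number of rank queries is $O\big((n+\E\sum_t|D_t|)\log^6n+\rho T\log^2n\big)$.
\end{thm}

\subsection{The Main Algorithm}

\begin{algorithm}[ht]
\caption{Matroid Intersection (Theorem~\ref{thm:main})}\label{alg:main}
\textbf{procedure} \textsc{Solve}
\begin{enumerate}
\item Set $I\gets\emptyset$. For $T=1,2,4,\dots$ while $T\le\rho$, set $I\gets\textsc{Improve}(I,T)$.
\item Replace $I$ by $\textsc{Augment}(I,E)$ until no larger set exists. Return $I$.
\end{enumerate}
\textbf{procedure} $\textsc{Improve}(I,T)$
\begin{enumerate}
\item Set $Q,Y\gets\emptyset$ and $c_e\gets0$ for all $e\in E$. Call $\textsc{Initialize}(T)$. Below, $U=\cl_1(I\setminus Q)$ and $V=\cl_2(Q)$ always refer to the current $I$ and $Q$.
\item For $t=1,\dots,T$:
\begin{enumerate}
\item Draw a batch of $\lceil8T\ln n\rceil$ independent samples from $E$, choosing $e$ with probability proportional to $2^{c_e}$. If the batch contains a violator of $(U,V)$, call $\textsc{Grow}$ on one such violator and repeat this step.
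\item Set $D_t\gets\textsc{Query}(U,V)$, and add $1$ to $c_e$ for each $e\in D_t$.
\end{enumerate}
\item Return $I$.
\end{enumerate}
\textbf{procedure} $\textsc{Grow}(e)$
\begin{enumerate}
\item Add $e$ to $Y$.
\item If $e\notin\cl_2(I)$, set $I\gets\textsc{Augment}(I,I\cup Y)$ and then $Q,Y\gets\emptyset$. Otherwise add to $Q$ an element of $I\setminus Q$ on the $M_2$-circuit of $I+e$.
\end{enumerate}
\end{algorithm}

The algorithm is given as Algorithm~\ref{alg:main}. We begin with the search that it performs between rounds.

\begin{lem}\label{lem:grow}
Throughout \textsc{Improve}, $f_1(U)+f_2(V)=|I|$, and every call to \textsc{Augment} succeeds. If $\Delta=r-|I|$ for the input $I$, then \textsc{Grow} is called at most $(\Delta+1)(\rho+1)$ times, and these calls use $O((\Delta+1)\rho\log n)$ queries.
\end{lem}

\begin{proof}
The first claim holds because $Q\subseteq I$ and $I$ is independent in both matroids.

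We maintain the invariant that every element of $Q$ is reachable from a source in the exchange graph on $I\cup Y$. Let $e$ be a violator. Then $e\notin I$, since $I\subseteq U\cup V$. As $e\notin\cl_1(I\setminus Q)$, either $e$ is a source or its $M_1$-circuit meets $Q$. So $e$ is reachable once it is added to $Y$. If $e$ is a sink, \textsc{Augment} succeeds. Otherwise $e\in\cl_2(I)\setminus\cl_2(Q)$, and circuit search finds $j\in I\setminus Q$ with an arc $e\to j$. Adding $j$ to $Q$ preserves the invariant.

Each call enlarges $Q$ or $I$. So there are at most $\rho+1$ calls for each value of $I$, and $|I\cup Y|\le2\rho+1$. There are at most $\Delta$ augmentations, and Lemma~\ref{lem:augment} gives the query bound.
\end{proof}

\begin{lem}\label{lem:improve}
Let $T\le\rho$ and $\Delta=r-|I|$. The output $I'$ of $\textsc{Improve}(I,T)$ satisfies
\[
\E\big[r-|I'|\big]\le\frac{\rho\log(3n)+2}{T}.
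\]
The expected number of queries is $O(n\log^6n+\rho^2\log^2n+\Delta\rho T\log n)$.
\end{lem}

\begin{proof}
\textbf{Weights}: Let $W=\sum_e2^{c_e}$. Call a batch \emph{unlucky} if it contains no violator although the violators have total weight more than $W/T$. Given the past, this has probability at most $(1-1/T)^{8T\ln n}\le n^{-8}$. By Lemma~\ref{lem:grow} there are at most $T+(\rho+1)^2\le3n^2$ batches. So some batch is unlucky with probability at most $3n^{-6}$.

If no batch is unlucky, each round multiplies $W$ by at most $1+1/T$. Then $W\le3n$ at the end, so
\[
\max_ec_e\le\log(3n)\qquad\text{and}\qquad\sum_t|D_t|=\sum_ec_e\le\sum_e(2^{c_e}-1)\le2n.
\]
In all cases $\sum_t|D_t|\le n^2$. Fixing a maximum common independent set $B$, we get
\begin{equation}\label{eq:weights}
\E\sum_t|B\cap D_t|\le\rho\log(3n)+1\qquad\text{and}\qquad\E\sum_t|D_t|\le2n+1.
\end{equation}

\textbf{Progress}: Let $I_t$ be the value of $I$ at the $t$-th call to \textsc{Query}. Then $|I_t|\le|I'|$, and the pair in that call has $f_1(U_t)+f_2(V_t)=|I_t|$. By \eqref{eq:detect} and \eqref{eq:weights},
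\[
T\cdot\E\big[r-|I'|\big]\le\E\sum_t\big(r-|I_t|\big)\le\rho\log(3n)+2.
\]

\textbf{Complexity}: There are at most $T+(\Delta+1)(\rho+1)$ batches, and each takes $O(T\log n)$ queries. Lemma~\ref{lem:grow} bounds the cost of \textsc{Grow}. By Theorem~\ref{thm:detect} and \eqref{eq:weights}, the calls to \textsc{Query} cost $O(n\log^6n+\rho T\log^2n)$ in expectation. Adding these bounds and using $T\le\rho$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Find a maximal common independent set $I_0$ greedily, using $O(n)$ queries. It is standard that $|I_0|\ge r/2$. If $I_0$ is empty, return it. Otherwise set $\rho=\min\{2|I_0|,n\}$, so that $r\le\rho\le2r$. Replace $M_1$ by its truncation, which has rank function $\min\{f_1,\rho\}$. This does not change the common independent sets. Now run \textsc{Solve}. Its last step guarantees that the output is maximum.

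The input to $\textsc{Improve}(\cdot,T)$ has $\E[\Delta]=O(\rho\log n/T)$. This is trivial for $T=1$, and for larger $T$ it follows from Lemma~\ref{lem:improve} applied to the previous call. So each of the $O(\log n)$ calls uses $O(n\log^6n+\rho^2\log^2n)$ queries in expectation. The last call has $T>\rho/2$ and leaves $\E[r-|I|]=O(\log n)$. The final augmentations therefore use $O(n\log^2n)$ queries in expectation.
\end{proof}

\section{Violator Detection}\label{sec:detect}

In this section we prove Theorem~\ref{thm:detect} from Theorem~\ref{thm:cohort}. Let
\[
L=\lceil\log n\rceil\qquad\text{and}\qquad K=4L(2L+1).
\]
Each element $e$ has a counter $\kappa_e\in\{0,\dots,KL\}$. It records how often $e$ has been released since it was last reported as a violator. The \emph{level} of $e$ is $\lfloor\kappa_e/K\rfloor$. Elements of level $L$ are kept in a plain list. The elements of each lower level are divided among cohorts, which occupy slots $0,\dots,2L$ of that level. The procedures are given in Algorithm~\ref{alg:detect}.

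\begin{algorithm}[ht]
\caption{Violator Detection (Theorem~\ref{thm:detect})}\label{alg:detect}
\textbf{procedure} $\textsc{Initialize}(T)$
\begin{enumerate}
\item Mark all slots free. For each $e\in E$, set $\kappa_e\gets0$ and call $\textsc{Insert}(e)$.
\end{enumerate}
\textbf{procedure} $\textsc{Insert}(e)$
\begin{enumerate}
\item If $e$ has level $L$, add it to the list and return.
\item Let $s$ be the lowest free slot of the level of $e$. \textsc{Create} a cohort in slot $s$ from $e$ and all current members of the cohorts in slots $0,\dots,s-1$. Discard those cohorts and free their slots. (A cohort that becomes empty keeps its slot.)
\end{enumerate}
\textbf{procedure} $\textsc{Query}(U,V)$
\begin{enumerate}
\item Declare each level $\ell\in\{0,\dots,L\}$ \emph{active} with probability $2^{-\ell}$, using fresh coins.
\item Call $\textsc{Process}(U,V)$ on every nonempty cohort of every active level below $L$. If level $L$ is active, test its elements one by one and remove the violators.
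\item Let $D$ be the set of all violators found and $R$ the set of all released elements. Set $\kappa_e\gets0$ for $e\in D$ and $\kappa_e\gets\kappa_e+1$ for $e\in R$.
\item Call $\textsc{Insert}(e)$ for each $e\in D\cup R$. Return $D$.
\end{enumerate}
\end{algorithm}

The occupied slots of a level spell out, in binary, the number of insertions into that level. Each element is inserted once at the start and at most once per call. A level thus receives at most $n(T+1)<2^{2L+1}$ insertions, and a free slot always exists.

\begin{lem}
Algorithm~\ref{alg:detect} satisfies \eqref{eq:detect}.
\end{lem}

\begin{proof}
Write $v_t=v_B(U_t,V_t)$ and $\gamma_t=\gamma_B(U_t,V_t)$. Let $\ell_t(e)$ be the level of $e$ at the start of call $t$, and let $a_{t,\ell}$ indicate that level $\ell$ is active in that call. A violator is reported exactly when its level is active. The coins are tossed after $(U_t,V_t)$ is fixed, so
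\begin{equation}\label{eq:unbiased}
\E\sum_tv_t=\E\sum_t\sum_{e\in B\cap D_t}2^{\ell_t(e)}.
\end{equation}

Give an element a credit of $2^j/K$ whenever it is released from a cohort of level $j$. Let $\Gamma$ be the total credit given to elements of $B$. Since its counter was last set to zero, an element of level $\ell$ has been released $K$ times from each of the levels $0,\dots,\ell-1$. It has therefore earned at least $2^\ell-1$ in that period. The periods that end in different reports of the same element are disjoint. Hence
\begin{equation}\label{eq:credit}
\sum_t\sum_{e\in B\cap D_t}2^{\ell_t(e)}\le\Gamma+\sum_t|B\cap D_t|.
\end{equation}

Suppose no call to \textsc{Process} is faulty. An active level processes at most $2L+1$ cohorts. Summing Theorem~\ref{thm:cohort}(iii) over all cohorts of level $j$, the number of releases of elements of $B$ from that level is at most $4(2L+1)\sum_ta_{t,j}\gamma_t$. By the choice of $K$,
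\[
\Gamma\le\frac1L\sum_{j=0}^{L-1}\sum_t2^ja_{t,j}\gamma_t.
\]
The right side is always nonnegative, and its expectation is $\E\sum_t\gamma_t$.

Nonempty cohorts are disjoint, so there are at most $nT\le n^2$ calls to \textsc{Process}. Some call is faulty with probability at most $n^{-7}$. In all cases $\Gamma\le nT2^{L-1}\le n^3$. Thus $\E[\Gamma]\le\E\sum_t\gamma_t+1$. Together with \eqref{eq:unbiased} and \eqref{eq:credit}, this gives
\[
\E\sum_t(v_t-\gamma_t)\le1+\E\sum_t|B\cap D_t|.
\]
By \eqref{eq:gap}, this is \eqref{eq:detect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
It remains to count queries. An element is released at most $KL$ times between resets of its counter. So the total number of insertions is at most
\[
(KL+1)\Big(n+\sum_t|D_t|\Big)=O\Big(\Big(n+\sum_t|D_t|\Big)\log^3n\Big).
\]
A cohort created in slot $s$ has at most $2^s$ members, and $p$ insertions into a level fill that slot at most $p/2^s$ times. The initial sizes of all cohorts therefore add up to at most $2L+1$ times the number of insertions. The first term in Theorem~\ref{thm:cohort}(ii) contributes $O((n+\sum_t|D_t|)\log^6n)$ in total.

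The expected number of calls to \textsc{Process} is at most $T(2L+1)\sum_\ell2^{-\ell}=O(T\log n)$. By Theorem~\ref{thm:cohort}(i), each call adds $O(\rho\log n)$ in conditional expectation to the second term of (ii). This contributes $O(\rho T\log^2n)$. Finally, level $L$ costs $O(nT2^{-L})=O(n)$ queries in expectation.
\end{proof}

\section{Cohort Maintenance}\label{sec:cohort}

In this section we prove Theorem~\ref{thm:cohort}. Each group $G$ has an integer \emph{height} $h(G)$, which counts the calls in which its members were assigned to the side $U$. Number the current groups $G_1,\dots,G_s$ so that their heights satisfy $h_1\ge\dots\ge h_s$. For $\xi\in\{0,1\}^s$, let
\begin{equation}\label{eq:X}
X_j(\xi)=\bigcup_{i:\,h_i>h_j}G_i\ \cup\bigcup_{i<j:\,h_i=h_j,\ \xi_i=1}G_i,
\qquad
q_j=\Pr_\xi\big[G_j\not\subseteq\cl_1(X_j(\xi))\big],
\end{equation}
where $\xi$ is uniform. Note that $X_j(\xi)$ does not depend on $\xi_j$. Algorithm~\ref{alg:cohort} estimates each $q_j$ and releases the groups for which it is small. We call an execution of \textsc{Process} \emph{faulty} if it releases a group with $q_j>1/2$.

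\begin{algorithm}[ht]
\caption{Cohort Maintenance (Theorem~\ref{thm:cohort})}\label{alg:cohort}
\textbf{procedure} $\textsc{Create}(C)$
\begin{enumerate}
\item Make $C$ a single group of height $0$.
\end{enumerate}
\textbf{procedure} $\textsc{Process}(U,V)$
\begin{enumerate}
\item \emph{Split.} For each group $G$:
\begin{enumerate}
\item List $G\setminus U$ and $G\setminus V$ in alternation, until one of the lists ends.
\item If $G\setminus U$ ended first, set $G_U=G\cap U$ and $G_V=(G\setminus U)\cap V$. Otherwise set $G_V=G\cap V$ and $G_U=(G\setminus V)\cap U$.
\item Put the rest of $G$ into $D$. Replace $G$ by the group $G_U$ of height $h(G)+1$ and the group $G_V$ of height $h(G)$, omitting empty groups.
\end{enumerate}
\item \emph{Prune.} Number the new groups by nonincreasing height. Perform $m=\lceil80\ln n\rceil$ independent trials. In each, draw a uniform $\xi$ and test $G_j\subseteq\cl_1(X_j(\xi))$ for every $j$. Release each group that passes at least $3m/4$ trials.
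\item Return $D$ and the union $R$ of the released groups.
\end{enumerate}
\end{algorithm}

In both cases of the split, $G_U\subseteq U$ and $G_V\subseteq V$ are disjoint, and together they make up $G\cap(U\cup V)$. So $D$ is exactly the set of members that violate $(U,V)$.

\subsection{Bounding the Number of Groups and Queries}

\begin{lem}\label{lem:few}
Algorithm~\ref{alg:cohort} satisfies Theorem~\ref{thm:cohort}(i).
\end{lem}

\begin{proof}
Let $X_{s+1}$ be the union of all groups. For every $\xi$ we have $X_1\subseteq\dots\subseteq X_{s+1}$, and $G_j\subseteq X_{j+1}$ whenever $\xi_j=1$. So if $\xi_j=1$ and $G_j\not\subseteq\cl_1(X_j)$, then $f_1(X_{j+1})>f_1(X_j)$. This event has probability $q_j/2$, and it can occur for at most $\rho$ indices. Hence $\sum_jq_j\le2\rho$.

The group $G_j$ is kept only if it fails more than $m/4$ trials. By Markov's inequality this has probability at most $4q_j$, so at most $8\rho$ groups are kept in expectation. If $q_j>1/2$, Hoeffding's inequality shows that $G_j$ is released with probability at most $\exp(-m/8)\le n^{-10}$. A union bound over at most $n$ groups completes the proof.
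\end{proof}

\begin{lem}\label{lem:cost}
Algorithm~\ref{alg:cohort} satisfies Theorem~\ref{thm:cohort}(ii).
\end{lem}

\begin{proof}
Consider the split of a group $G$, and suppose that the list of $G\setminus U$ ends first. The other case is symmetric. Then $|G\setminus U|\le|G\setminus V|$. Removing the violators from both sets gives
\[
|G_V|\le|(G\setminus V)\cap U|\le|G_U|.
\]
We say that the elements of $G_V$ \emph{move}. They land in a group of size at most $|G|/2$. The listing, together with testing the listed elements for membership in $V$, takes $O((1+|G\cap D|+|G_V|)\log n)$ queries.

A member moves at most $\log n$ times and is put into $D$ at most once. So the last two terms contribute $O(|C|\log^2n)$ over the life of the cohort. All other work in a call, including pruning, takes $O(\log n)$ queries per group present at the start of the call. There is one such group in the first call, and there are $s_{k-1}$ in the $k$-th.
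\end{proof}

\subsection{Stability}

It remains to prove part (iii). Fix a common independent set $B$ and extend it to a basis $B^+$ of $M_1$. For a function $H:E\to\mathbb Z$, define
\[
\Psi(H)=\max_{A\text{ a basis of }M_1}\ \sum_{e\in A}H(e)-\sum_{e\in B^+}H(e).
\]
Thus $\Psi(H)$ measures how far $B^+$ is from being a basis of maximum weight. We write $\vee$ and $\wedge$ for the pointwise maximum and minimum.

\begin{lem}\label{lem:psi}
For all $H,H':E\to\mathbb Z$ and $S,Z\subseteq E$:
\begin{enumerate}
\item[(a)] $\Psi(H)\ge0$, $\Psi(0)=0$, and adding a constant to $H$ does not change $\Psi(H)$.
\item[(b)] $\Psi(H\vee H')+\Psi(H\wedge H')\le\Psi(H)+\Psi(H')$.
\item[(c)] $\Psi(H+2\cdot\one_S)\le\Psi(H)+2\big(f_1(S)-|B\cap S|\big)$.
\item[(d)] If every $e\in Z$ lies in $\cl_1(\{e':H(e')>H(e)\})$, then $\Psi(H+\one_Z)\le\Psi(H)-|B\cap Z|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $B^+$ is a basis and all bases have the same size. For (c), every basis $A$ has $|A\cap S|\le f_1(S)$, while $|B^+\cap S|\ge|B\cap S|$.

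For the other parts we may add a common constant and assume $H,H'\ge0$. The greedy algorithm then gives
\[
\Psi(H)=\sum_{k\ge1}\Big(f_1(\{H\ge k\})-|B^+\cap\{H\ge k\}|\Big).
\]
The level sets of $H\vee H'$ and $H\wedge H'$ are the unions and intersections of those of $H$ and $H'$. So (b) follows from submodularity of $f_1$. In (d), the set $\{H+\one_Z\ge k\}$ is obtained from $\{H\ge k\}$ by adding the elements $e\in Z$ with $H(e)=k-1$. These lie in $\cl_1(\{H\ge k\})$, so no rank changes. The subtracted terms increase by $|B^+\cap Z|\ge|B\cap Z|$ in total.
\end{proof}

\begin{lem}[Stability]\label{lem:stable}
In any execution of Algorithm~\ref{alg:cohort} with no faulty call,
\[
\sum_k|B\cap R_k|\le4\sum_k\gamma_B(U_k,V_k).
\]
\end{lem}

\begin{proof}
Fix the whole execution, including its inputs and coins. All randomness below is auxiliary and is used only in this proof. Say that a random function $H:E\to\mathbb Z$ \emph{represents} the current groups if there are independent uniform bits $\xi_G$, one for each group, with
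\[
H(e)=h(G)+\xi_G\qquad\text{for every group $G$ and every $e\in G$}.
\]
There is no condition on elements outside the groups. We construct a representing function at every stage of the execution and track $\E\Psi(H)$. At creation, let $H$ be equal to one uniform bit on all of $E$. Then $\E\Psi(H)=0$.

\textbf{A split increases $\E\Psi$ by at most $\gamma_B(U,V)$}: Let $S=U\setminus\bigcup_GG_V$. Then $S$ contains every $G_U$ and is disjoint from every $G_V$. Since $U\setminus S\subseteq U\cap V$,
\begin{equation}\label{eq:S}
f_1(S)-|B\cap S|\le f_1(U)-|B\cap U|+|B\cap U\cap V|\le\gamma_B(U,V).
\end{equation}
Let $H$ represent the groups before the split, with bits $\xi_G$. Let $H'$ be an independent copy of $H$, with bits $\xi'_G$. Define
\[
F=H+2\cdot\one_S-1,\qquad H^+=F\vee H',\qquad H^-=(F\wedge H')+1.
\]
On $G_U$ we have $F=h(G)+1+\xi_G\ge H'$. On $G_V$ we have $F=h(G)-1+\xi_G\le H'$. The values of the two new functions are therefore
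\[
\begin{array}{c|cc}
 & \text{on }G_U & \text{on }G_V\\\hline
H^+ & h(G)+1+\xi_G & h(G)+\xi'_G\\
H^- & h(G)+1+\xi'_G & h(G)+\xi_G
\end{array}
\]
So each of $H^+$ and $H^-$ represents the groups after the split. By Lemma~\ref{lem:psi}(a)--(c) and \eqref{eq:S},
\[
\Psi(H^+)+\Psi(H^-)\le\Psi(F)+\Psi(H')\le\Psi(H)+\Psi(H')+2\gamma_B(U,V).
\]
Taking expectations, at least one of $H^+,H^-$ has expected potential at most $\E\Psi(H)+\gamma_B(U,V)$. We continue with that one.

\textbf{Pruning decreases $\E\Psi$ by at least $|B\cap R|/4$}: Let $H$ represent the groups $G_1,\dots,G_s$ before pruning, with bits $\xi=(\xi_1,\dots,\xi_s)$. Let $Z$ be the union of the released groups $G_j$ for which $\xi_j=0$ and $G_j\subseteq\cl_1(X_j(\xi))$. For such a group, $H=h_j$ on $G_j$. By \eqref{eq:X}, $H\ge h_j+1$ on $X_j(\xi)$. So Lemma~\ref{lem:psi}(d) applies and gives
\[
\Psi(H+\one_Z)\le\Psi(H)-|B\cap Z|.
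\]
A released group $G_j$ belongs to $Z$ with probability $(1-q_j)/2$. This is at least $1/4$ because the call is not faulty. Hence $\E|B\cap Z|\ge|B\cap R|/4$. The function $H+\one_Z$ agrees with $H$ on the groups that are kept, so it represents them. We continue with it.

At the end of the execution,
\[
0\le\E\Psi(H)\le\sum_k\gamma_B(U_k,V_k)-\frac14\sum_k|B\cap R_k|.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:few}, \ref{lem:cost} and~\ref{lem:stable} prove Theorem~\ref{thm:cohort}. This completes the proof of Theorem~\ref{thm:main}.

\section{Linear Matroids}

We now implement the span tests with linear sketches.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Run \textsc{Solve} with $\rho=d$. By the analysis above, the following bounds hold in expectation. There are $\Ot(n+d^2)$ span tests and samples. Elements enter a new cohort, move, or are reported $\Ot(n)$ times. There are $\Ot(d)$ pruning trials. In addition, there are always $O(d^2)$ calls to \textsc{Grow} and at most $d+1$ calls to \textsc{Augment}.

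\textbf{Sketches}: Fix a set $\Lambda\subseteq\F$ of size $n^c$ for a large constant $c$. If $\F$ is too small, pass to an extension of degree $O(\log n)$, which does not change the matroids. Draw independent uniform $\lambda_e\in\Lambda$ for $e\in E$. Store each group in a binary tree of depth $O(\log n)$, and do the same for the undiscovered elements in \textsc{Augment}. A node with leaf set $G$ stores $\sum_{e\in G}\lambda_ea_e$ for each of the two matrices, where $a_e$ is the column of $e$. Building a tree costs $O(d)$ per element, and deleting a leaf costs $O(d\log n)$. In a split, only the elements that move get a new tree.

A \emph{normal} of a set $X$ is a combination $z$ of a basis of the annihilator of $\mathrm{span}(X)$, with fresh uniform coefficients from $\Lambda$. Given $z$, we answer the test $G\subseteq\cl_i(X)$, for a tree node or a single element, by checking whether
\[
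z^\top\sum_{e\in G}\lambda_ea_e=0.
\]
This takes $O(d)$ operations. Listing is done by depth-first search in the tree, skipping nodes that pass the test. The tests and trees cost $\Ot(nd+d^3)$ in total.

\textbf{Normals in the search}: Whenever $I$ changes, extend its columns to a basis of $\F^d$ and invert the resulting matrix. Doing so for both matroids takes $O(d^3)$ operations. The annihilator of any subset of $I$ is spanned by rows of the inverse. So a normal of a subset of $I$, or the circuit of $I+e$, can be computed in $O(d^2)$ operations. This replaces circuit search. A call to \textsc{Grow} needs $O(1)$ such computations, and a call to \textsc{Augment} needs $O(d)$. The total cost is $O(d^4)$.

\textbf{Normals in pruning}: In a trial, the sets $X_j(\xi)$ increase with $j$. We maintain a basis of the annihilator of their span, together with a normal. To add a group, we use its tree to find a member outside the current span, update the basis and the normal in $O(d^2)$ operations, and repeat until no such member remains. There are at most $d$ updates in a trial. Apart from one further test per group, a trial therefore costs $\Ot(d^3)$. The total is $\Ot(d^4)$.

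\textbf{Correctness}: Consider the ideal execution, in which all tests are answered correctly. It makes $n^{O(1)}$ tests, and the sets that it tests do not depend on the $\lambda_e$ or on the coefficients of the normals. If $G\subseteq\cl_i(X)$, the sketched test is correct. Otherwise the tested expression is a nonzero polynomial of degree two in these random values, and it vanishes with probability at most $2/|\Lambda|$. So with high probability the actual execution equals the ideal one.

The ideal execution has expected cost $\Ot(nd+d^4)$. We stop an attempt at twice this bound and start again. With high probability, one of $O(\log n)$ attempts finishes and none of them answers a test incorrectly.
\end{proof}

\section{Open Problems}

The main remaining question is the case $r>\sqrt n$. A natural target is $\Ot(n+r^{3/2})$ rank queries, which would match the bound for matroid union \cite{BMNT23}. Our $r^2$ term has two sources. We test $O(r)$ groups in each of about $r$ rounds, and we find the violators that extend the search by plain sampling. Both would have to be improved.

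We have treated only the unweighted problem, and our algorithm is randomized. It also relies on testing many elements with one query, which an independence oracle does not allow. It would be interesting to remove any of these restrictions. For linear matroids, we do not know whether the term $nd$ can be replaced by the number of nonzero entries.

\begin{thebibliography}{CLSSW19}
\bibitem[Ass24]{Ass24} S. Assadi. A simple $(1-\varepsilon)$-approximation semi-streaming algorithm for maximum (weight) matching. In \emph{SOSA}, 2024.
\bibitem[Bli21]{Bli21} J. Blikstad. Breaking $O(nr)$ for matroid intersection. In \emph{ICALP}, 2021.
\bibitem[BLN+20]{BLN20} J. van den Brand, Y. T. Lee, D. Nanongkai, R. Peng, T. Saranurak, A. Sidford, Z. Song, and D. Wang. Bipartite matching in nearly-linear time on moderately dense graphs. In \emph{FOCS}, 2020.
\bibitem[BLSS20]{BLSS20} J. van den Brand, Y. T. Lee, A. Sidford, and Z. Song. Solving tall dense linear programs in nearly linear time. In \emph{STOC}, 2020.
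\bibitem[BMNT23]{BMNT23} J. Blikstad, S. Mukhopadhyay, D. Nanongkai, and T.-W. Tu. Fast algorithms via dynamic-oracle matroids. In \emph{STOC}, 2023.
\bibitem[BS80]{BS80} J. L. Bentley and J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4), 1980.
\bibitem[BT25]{BT25} J. Blikstad and T.-W. Tu. Efficient matroid intersection via a batch-update auction algorithm. In \emph{SOSA}, 2025.
\bibitem[Cla95]{Cla95} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.
\bibitem[CLSSW19]{CLSSW19} D. Chakrabarty, Y. T. Lee, A. Sidford, S. Singla, and S. C. Wong. Faster matroid intersection. In \emph{FOCS}, 2019.
\bibitem[Cun86]{Cun86} W. H. Cunningham. Improved bounds for matroid partition and intersection algorithms. \emph{SIAM J. Comput.}, 15(4), 1986.
\bibitem[Edm70]{Edm70} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.
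\bibitem[Har09]{Har09} N. J. A. Harvey. Algebraic algorithms for matching and matroid problems. \emph{SIAM J. Comput.}, 39(2), 2009.
\bibitem[KKT95]{KKT95} D. R. Karger, P. N. Klein, and R. E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM}, 42(2), 1995.
\bibitem[KS92]{KS92} B. Kalyanasundaram and G. Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.}, 5(4), 1992.
\bibitem[Ngu19]{Ngu19} H. L. Nguyen. A note on Cunningham's algorithm for matroid intersection. arXiv:1904.04129, 2019.
\bibitem[Qua24]{Qua24} K. Quanrud. Adaptive sparsification for matroid intersection. In \emph{ICALP}, 2024.
\bibitem[Raz92]{Raz92} A. A. Razborov. On submodular complexity measures. In \emph{Boolean Function Complexity}, LMS Lecture Note Series 169, 1992.
\bibitem[Sch03]{Sch03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
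\end{thebibliography}

\appendix
\section{Standard Lemmas}\label{app:misc}

\begin{proof}[Proof of Lemma~\ref{lem:augment}]
We run breadth-first search from the sources. Let $Q$ be the set of elements of $I$ discovered so far, initially empty. An element of $N\setminus I$ is a source or has an arc from $Q$ exactly when it lies outside $\cl_1(I\setminus Q)$. So we obtain the next layer by listing the undiscovered elements of $N\setminus I$ outside this flat. If the layer is empty, no sink is reachable.

For each $e$ in the layer, we first test whether $e$ is a sink, and stop if it is. Otherwise, while $e\notin\cl_2(Q)$, circuit search finds an out-neighbor of $e$ in $I\setminus Q$. We add it to $Q$ and record $e$ as its parent. Each discovered element costs $O(\log n)$ queries.

When a sink is found, we trace a path backwards. Elements of $I$ have recorded parents. If $e\notin I$ is not a source, let $Q'$ be the value of $Q$ when $e$ was listed. Circuit search in $M_1$ with $X=I\setminus Q'$ finds an in-neighbor of $e$ in $Q'$. This in-neighbor lies in the layer just before that of $e$, since otherwise $e$ would have been listed earlier. The result is a shortest path from a source to a sink, and we augment along it.
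\end{proof}

The following lower bound is a routine reduction, included for completeness.

\begin{lem}\label{lem:lower}
Let $1\le r\le n/2$. Any randomized algorithm that decides, with probability at least $2/3$, whether the optimum is $r-1$ or $r$ makes $\Omega(n)$ rank queries on some instance.
\end{lem}

\begin{proof}
Let two players hold subsets $X_1,X_2$ of a set of size $n-r+1$. Let $M_i$ be the matroid of rank at most one whose non-loops are the elements of $X_i$. Add $r-1$ further elements that are coloops in both matroids. The optimum is $r$ if $X_1\cap X_2\ne\emptyset$, and it is $r-1$ otherwise. With shared randomness the players can simulate the algorithm, sending one bit per query. Deciding disjointness of subsets of a $k$-element set with bounded error requires $\Omega(k)$ bits of communication \cite{KS92}.
\end{proof}

\end{document}
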